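\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{palatino,amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cin}{\mathcal{C}_{\mathrm{in}}}
\newcommand{\cout}{\mathcal{C}_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weight}{\mathsf{weight}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Why Is One Inner Code Enough to Approach\\ the Gilbert--Varshamov Bound?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concatenate a random linear outer code of rate $\eps$ with a single binary inner code of rate $\eps$ whose dual has a typical weight distribution. Doron, Mosheiff and Wootters proved that the result is likely to have relative distance $\frac12-O(\eps)$, as in the \emph{Gilbert--Varshamov} bound. Their proof, and a later one by Maeda and Kondo, rest on a Fourier expansion of a high moment of the codewords' bias.

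We give a one-page proof that uses no moments and no characters. We erase coordinates at random and ask whether some nonzero codeword loses its whole support. A dimension count and a union bound show that this is rarer than a low-weight codeword would allow. The argument proves the theorem in full, and lowers the required alphabet size from $2^{\Omega(\eps^{-3})}$ to $\eps^{-4}$. It also gives a short proof of the same authors' min-entropy condition for outer codes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{binary linear code} is a subspace $\cC\subseteq\F_2^N$. Its \emph{rate} is $\dim(\cC)/N$, and its \emph{relative distance} is the smallest fraction of ones in a nonzero codeword. By the Gilbert--Varshamov (GV) bound \cite{Gil52,Var57}, rate $\eps^2$ is compatible with relative distance $\frac12-O(\eps)$, and almost every linear code is an example. One would like to know how much structure a code can have while keeping these parameters.

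\paragraph{Concatenation with One Inner Code, and Our Question.}
Concatenation \cite{For66} starts from an outer code $\cout\subseteq\F_q^n$ and replaces each symbol by its encoding under a binary inner code $\cin$. Multiplying the distances of the two codes certifies distance $\frac12-O(\eps)$ only at rate about $\eps^3$. Doron, Mosheiff and Wootters \cite[Theorems~1.1 and~4.2]{DMW24} showed that, for most outer codes, rate $\eps^2$ is in fact possible. Their proof is much longer than that of the GV bound itself, which is a single union bound.

\begin{question}\label{q:main}
Does their theorem have a proof about as simple as the proof of the GV bound?
\end{question}

\paragraph{Our Contributions.}
\begin{enumerate}
\item \textbf{A short proof of the main theorem of \cite{DMW24}.} We answer Question~\ref{q:main} positively, and obtain a stronger statement.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:intro}
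Let $q\ge\eps^{-4}$ be a power of two. If $\cout\subseteq\F_q^n$ and $\cin\subseteq\F_2^{n_0}$ are independent random linear codes of rate $\eps$, then the rate-$\eps^2$ code $\cout\circ\cin$ has relative distance at least $\frac12-5\eps$ with high probability.
\end{theorem}

As in \cite{DMW24}, the formal theorem applies to every fixed ``nice'' inner code and every outer dimension, and its failure probability is exponentially small in $\eps^2 n n_0$. The original theorem requires $q\ge 2^{\Omega(\eps^{-3})}$, and its proof gives $128\sqrt e$ in place of $5$.

\item \textbf{A short proof of the min-entropy condition.} The same paper shows that a fixed outer code is good if the symbols of each nonzero codeword have high smooth min-entropy \cite[Theorem~6.2]{DMW24}. Our lemma about the inner code gives this in a few lines, and shows that Shannon entropy is enough (Theorem~\ref{thm:entropy}). We do not revisit their other sufficient condition, which concerns soft decoding.
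\end{enumerate}

\subsection{Related Work}\label{sec:related}

\paragraph{The Two Earlier Proofs.}
The proof in \cite{DMW24} expands the $r$-th moment of the bias of a codeword, for $r\approx\eps^2nn_0$, as a sum over $r$-tuples of coordinates. A Fourier transform expresses each term through $\cout^\perp$. After averaging over $\cout$, it remains to count the tuples whose associated vector in $\F_q^n$ is zero. This is done by enumerating integer matrices and optimizing an entropy expression in two variables.

The closest work to ours is that of Maeda and Kondo \cite{MK26}. They treat random subcodes of scaled algebraic-geometry codes, which we do not consider, and recover the theorem of \cite{DMW24} as a special case. Theirs is the simplest earlier proof that we know. It keeps the moment identity and the averaging over $\cout^\perp$, and improves the count of tuples \cite[Lemma~3.4 and Proposition~3.5]{MK26}. A second character computation turns the count into a moment of an independent sum. That moment is bounded by a moment generating function, which is in turn bounded by the MacWilliams identity.

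Our proof has no moment identity, no tuples, no dual outer code and no passage between moments and generating functions. The only fact about duality that it needs is $|V|\cdot|V^\perp|=2^m$ for a subspace $V\subseteq\F_2^m$.

\paragraph{Sources of Our Ingredients.}
Our two inequalities have counterparts in earlier work. What we contribute is a direct and elementary route through them to the theorem.

Inequality~\eqref{eq:master} is a finite-length form of the trade-off of Barg, Justesen and Thommesen \cite{BJT01} for a fixed inner code and a random outer code. The possibility of proving the theorem along their lines was raised, and left open, in \cite[Section~1.1]{DMW24}. Proving a Chernoff-type bound by testing a random subset of the coordinates is an idea of Impagliazzo and Kabanets \cite{IK10}, and the link between distance and erasures is classical.

Inequality~\eqref{eq:rho} becomes the generating-function estimate of \cite[Section~3.2]{MK26} under the substitution $1-p=e^{-2s}$. The dimension count with which we prove it is the one behind the combinatorial proofs of the MacWilliams identity \cite{Mac63,Gre76}. None of these results is assumed below.

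\paragraph{Other Codes Near the GV Bound.}
Thommesen \cite{Tho83} reached the GV bound with a Reed--Solomon outer code, by drawing a fresh inner code for every coordinate. Ta-Shma \cite{TS17} used expander walks to construct explicit codes of distance $\frac12-\eps$ and rate $\eps^{2+o(1)}$.

\subsection{Technical Overview}

Let $N=nn_0$ be the length of $\cout\circ\cin$. Keep each coordinate with probability $p=\eps/3$, erase the rest, and let $S$ be the set of kept coordinates. A uniformly random string vanishes on $S$ with probability $(1-p/2)^N\le e^{-pN/2}$.

\paragraph{Section~\ref{sec:inner}: One block.}
The set $S$ meets each inner block in about $\dim(\cin)/3$ positions. This is too few to reveal much of the structure of a nice inner code. We show that a random inner codeword vanishes there hardly more often than a uniformly random string does.

\paragraph{Section~\ref{sec:random}: The whole code.}
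Once $\cin$ is fixed, the blocks that encode a uniformly random outer word are independent. So a union bound over the $2^{\eps^2N}$ codewords shows that some nonzero codeword vanishes on $S$ with probability at most $e^{-pN/2+O(\eps^2N)}$. On the other hand, for a large constant $C$, a single word of weight $(\frac12-C\eps)N$ vanishes on $S$ with probability $e^{-pN/2+\Omega(C\eps^2N)}$. Hence the code can only rarely contain such a word.

\paragraph{Section~\ref{sec:entropy}: Fixed outer codes.}
Replacing the union bound by Jensen's inequality gives the entropy condition. The main theorem does not depend on this section.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
For $x\in\F_2^m$, let $\weight(x)$ be the number of ones in $x$, and let $x|_T$ be the restriction of $x$ to $T\subseteq[m]$. We say that $x$ \emph{vanishes on} $T$ if $x|_T=0$. A \emph{$p$-random} subset of $[m]$ contains each element independently with probability $p$. A fixed $x$ vanishes on such a set with probability $(1-p)^{\weight(x)}$. We use the standard estimates $1+t\le e^t$ for all real $t$, and $1-p\ge e^{-p-p^2}$ for $0\le p\le\frac12$.

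\paragraph{Linear Codes.}
The dual of a subspace $V\subseteq\F_2^m$ is the space $V^\perp$ of vectors orthogonal to all of $V$. It has size $2^m/|V|$. A \emph{random linear code} of dimension $k$ in $\F_q^n$ is a uniformly chosen $k$-dimensional subspace. By symmetry, it contains a given nonzero vector with probability $\frac{q^k-1}{q^n-1}\le q^{k-n}$.

\paragraph{Concatenation and Parameters.}
Let $q=2^{k_0}$. The inner code $\cin\subseteq\F_2^{n_0}$ has dimension $k_0$, and $\sigma\mapsto\cin(\sigma)$ denotes an arbitrary $\F_2$-linear bijection from $\F_q$ onto it. The outer code $\cout\subseteq\F_q^n$ has dimension $k$. For $c\in\F_q^n$, write
\[
c\circ\cin=(\cin(c_1),\ldots,\cin(c_n)).
\]
The code $\cout\circ\cin=\{c\circ\cin : c\in\cout\}$ has length $N=nn_0$ and dimension $K=kk_0$. Unless we say otherwise, both codes have rate $\eps$, so that
\[
k_0=\eps n_0,\qquad k=\eps n,\qquad K=\eps^2N,\qquad q^k=2^K.
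\]

\begin{definition}[Niceness, {\cite[Definition~2.2]{DMW24}}]\label{def:nice}
Let $0<\tau<k_0/n_0$. The code $\cin$ is \emph{$\tau$-nice} if, for each $1\le i\le n_0$, at most a $2^{\tau n_0}/q$ fraction of the vectors of weight $i$ in $\F_2^{n_0}$ belong to $\cin^\perp$.
\end{definition}

The condition gets weaker as $\tau$ grows. At rate $\eps$ the fraction is $2^{-n_0(\eps-\tau)}$, which equals $q^{-1/2}$ for $\tau=\eps/2$. The next fact is \cite[Lemma~2.3]{DMW24}. We need it only to pass from fixed inner codes to random ones, and we include its proof.

\begin{lemma}\label{lem:nice}
A random linear code $\cin$ fails to be $\tau$-nice with probability at most $n_02^{-\tau n_0}$. For $\tau=\eps/2$ and $q\ge\eps^{-4}$, this is at most $k_02^{-k_0/4}$.
\end{lemma}

\begin{proof}
The dual $\cin^\perp$ is a random linear code of dimension $n_0-k_0$, so each of the $n_0$ fractions in Definition~\ref{def:nice} has mean at most $1/q$. Apply Markov's inequality to each of them. For the second claim, $n_0q^{-1/2}=k_0\eps^{-1}q^{-1/2}\le k_0q^{-1/4}$.
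\end{proof}

\section{Erasing Coordinates of $\cin$}\label{sec:inner}

The inner code enters our proof through a single number.

\begin{definition}
For $0<p<1$, let $\rho_p$ be the probability that a uniformly random $x\in\cin$ vanishes on an independent $p$-random set $T\subseteq[n_0]$.
\end{definition}

\begin{lemma}\label{lem:inner}
If $\cin$ is $\tau$-nice, then
\begin{equation}\label{eq:rho}
\rho_p\le(1-p/2)^{n_0}+2^{\tau n_0}/q.
\end{equation}
In particular, if $\tau=\eps/2$, $q\ge\eps^{-4}$ and $p=\eps/3$, then $\rho_p\le e^{\eps-pn_0/2}$.
\end{lemma}

\begin{proof}
Fix $T$, and let $V=\{x|_T : x\in\cin\}\subseteq\F_2^T$. A uniform $x\in\cin$ vanishes on $T$ with probability $1/|V|$. Now let $y\in\F_2^{n_0}$ be uniform on the coordinates in $T$ and zero elsewhere. Then $y\in\cin^\perp$ exactly when $y|_T\in V^\perp$, and this also has probability $|V^\perp|/2^{|T|}=1/|V|$. Averaging over $T$ gives
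\[
\rho_p=\Pr[y\in\cin^\perp],
\]
where now the bits of $y$ are independent, and each equals $1$ with probability $p/2$. We have $y=0$ with probability $(1-p/2)^{n_0}$. Conditioned on having weight $i\ge1$, the vector $y$ is uniform among the vectors of that weight, so it lies in $\cin^\perp$ with probability at most $2^{\tau n_0}/q$. This proves \eqref{eq:rho}.

For the stated parameters, the first term of \eqref{eq:rho} is at most $e^{-pn_0/2}=e^{-k_0/6}$. The second is $q^{-1/2}\le\eps q^{-1/4}\le\eps e^{-k_0/6}$, since $\ln2>\frac23$. Finally, $1+\eps\le e^\eps$.
\end{proof}

\section{A Random $\cout$ Gives Large Distance}\label{sec:random}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $0<\eps<\frac1{10}$, let $q=2^{k_0}\ge\eps^{-4}$, and let $k\ge1$. Let $n_0=k_0/\eps$, $n=k/\eps$ and $N=nn_0$. Fix an $(\eps/2)$-nice linear code $\cin\subseteq\F_2^{n_0}$ of dimension $k_0$, and let $\cout\subseteq\F_q^n$ be a random linear code of dimension $k$. Then $\cC=\cout\circ\cin$ has relative distance at least $\frac12-5\eps$, except with probability at most $2^{-\eps^2N}$.
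\end{theorem}

\begin{remark}[Recovering the original statement]
Theorem~4.2 of \cite{DMW24} asserts that there are constants $c,\bar c,\tilde c>0$ with the following property. If $\eps$ is small enough, $q\ge2^{\tilde c/\eps^3}$, and $\cin$ is $(1/\sqrt{n_0})$-nice, then $\cC$ has relative distance at least $\frac12-c\eps$ with probability at least $1-2^{-\eps^2N/\bar c}$.

Take $\tilde c=4$. Then $q\ge(2^{1/\eps})^4\ge\eps^{-4}$. Also $n_0\ge4/\eps^4$, so $1/\sqrt{n_0}\le\eps/2$ and $\cin$ is $(\eps/2)$-nice. Thus Theorem~\ref{thm:main} gives the assertion with $c=5$ and $\bar c=1$. Together with Lemma~\ref{lem:nice}, it also gives Theorem~\ref{thm:intro}, with failure probability at most $k_02^{-k_0/4}+2^{-\eps^2N}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\frac12-5\eps$ and $p=\eps/3$. Let $S\subseteq[N]$ be a $p$-random set, independent of $\cout$. We compare two events:
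\begin{itemize}
\item[$A$:] some nonzero word of $\cC$ vanishes on $S$;
\item[$B$:] some nonzero word of $\cC$ has weight at most $\delta N$.
\end{itemize}
The event $B$ depends only on $\cout$, and a word that witnesses it vanishes on $S$ with probability at least $(1-p)^{\delta N}$. Hence
\[
\Pr[A]\ge\Pr[B]\cdot(1-p)^{\delta N}.
\]
Each nonzero $c\in\F_q^n$ lies in $\cout$ with probability at most $q^{k-n}$. By a union bound,
\[
\Pr[A]\le q^k\cdot\frac1{q^n}\sum_{c\in\F_q^n}\Pr_S[\,c\circ\cin\text{ vanishes on }S\,]=q^k\rho_p^{\,n}.
\]
The equality holds because, for a uniform $c\in\F_q^n$, the $n$ blocks of $c\circ\cin$ are independent uniform words of $\cin$, and $S$ meets the blocks in independent $p$-random sets. Combining the two bounds,
\begin{equation}\label{eq:master}
\Pr[B]\le2^K\cdot\rho_p^{\,n}\cdot(1-p)^{-\delta N}.
\end{equation}

It remains to substitute. Lemma~\ref{lem:inner} gives $\rho_p^{\,n}\le e^{k-pN/2}$, and $k=K/k_0\le K/9$ because $q>10^4$. Moreover, $(1-p)^{-\delta N}\le e^{(p+p^2)\delta N}$, where
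\[
(p+p^2)\delta N\le\frac{pN}2-5\eps pN+\frac{p^2N}2=\frac{pN}2-\frac{5K}3+\frac K{18}.
\]
Since $\frac19-\frac53+\frac1{18}=-\frac32$ and $e^{3/2}>4$, we get $\Pr[B]\le2^Ke^{-3K/2}\le2^{-K}=2^{-\eps^2N}$.
\end{proof}

\begin{remark}[Other rates]
Neither \eqref{eq:rho} nor \eqref{eq:master} uses the rates of the two codes or the values of $p$ and $\delta$. Take any $0<\delta<\frac12$, and define $p$ by $1-p=\delta/(1-\delta)$, so that $1-p/2=1/(2-2\delta)$. If $\cin$ is $\tau$-nice and has rate at least $\tau+\log_2(2-2\delta)$, then \eqref{eq:rho} gives $\rho_p\le2(2-2\delta)^{-n_0}$. Now \eqref{eq:master} reads
\[
\Pr[B]\le2^{K+n-(1-h_2(\delta))N},
\]
where $h_2$ is the binary entropy function. In this range, the argument therefore reaches the exact GV rate $1-h_2(\delta)$, up to an additive $1/n_0$.
\end{remark}

\section{A Shannon Entropy Condition for $\cout$}\label{sec:entropy}

Lemma~\ref{lem:inner} also applies to fixed outer codes. For $c\in\F_q^n$, let $\cD_c$ be the distribution of $c_\alpha$ for a uniform $\alpha\in[n]$. For a distribution $\mu$ on $\F_q$, let $H(\mu)=\E_{\sigma\sim\mu}\log_2(1/\mu(\sigma))$ be its Shannon entropy.

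\begin{theorem}\label{thm:entropy}
Let $\eps$, $q$ and $\cin$ be as in Theorem~\ref{thm:main}, let $\gamma,\eta\ge0$, and let $\cout\subseteq\F_q^n$ be $\F_2$-linear. Suppose that for each nonzero $c\in\cout$, the distribution $\cD_c$ is within total variation distance $\eta$ of some $\mu$ with $H(\mu)\ge(1-\gamma)k_0$. Then $\cout\circ\cin$ has relative distance at least $\frac12-\eps-3\gamma-\eta$.
\end{theorem}

\begin{remark}[Recovering the min-entropy condition]
Theorem~6.2 of \cite{DMW24} makes this assumption with $\gamma,\eta=O(\eps)$ and with min-entropy, which never exceeds $H$. It takes $\cin$ at random with $n_0=\Omega(\eps^{-2}\log(1/\eps))$, and concludes distance $\frac12-O(\eps)$ with probability $1-2^{-\Omega(\eps^2n_0+\sqrt{n_0})}$.

For small $\eps$, these parameters satisfy $n_0\ge\eps^{-2}$. Hence $q\ge2^{1/\eps}\ge\eps^{-4}$ and $k_0\ge\max\{\eps^2n_0,\sqrt{n_0}\}$. By Lemma~\ref{lem:nice}, $\cin$ is $(\eps/2)$-nice with probability $1-2^{-\Omega(k_0)}$, so that theorem follows from Theorem~\ref{thm:entropy}.
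\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix a nonzero $c\in\cout$ and a corresponding $\mu$. Let $p=\eps/3$, let $w_\sigma=\weight(\cin(\sigma))$, and let $a=\E_{\sigma\sim\mu}[w_\sigma/n_0]$. By concavity of the logarithm,
\[
\ln(q\rho_p)=\ln\sum_{\sigma\in\F_q}(1-p)^{w_\sigma}
\ge\E_{\sigma\sim\mu}\ln\frac{(1-p)^{w_\sigma}}{\mu(\sigma)}
\ge-(p+p^2)an_0+(1-\gamma)\ln q.
\]
Lemma~\ref{lem:inner} gives $\ln\rho_p\le\eps-pn_0/2$. Rearranging and dividing by $pn_0=k_0/3$, we obtain
\[
(1+p)a\ge\frac12-3\gamma\ln2-\frac{3\eps}{k_0}.
\]
Since $pa\le\eps/3$ and $k_0\ge9$, it follows that $a\ge\frac12-\eps-3\gamma$. The relative weight of $c\circ\cin$ is the mean of $w_\sigma/n_0\in[0,1]$ under $\cD_c$, and so it is at least $a-\eta$.
\end{proof}

\end{document}
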